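# Following eigenvalues to the semiclassical limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Morse function $V$ on a closed connected manifold, every eigenvalue branch of $\Delta+tA+t^2V$ is asymptotic to $t^2\min V$. This proves a conjecture of Haller for all Morse potentials. An application to Witten Laplacians is given.

**Table of contents**

1. Introduction
2. Locating a branch
3. Choosing a slow coordinate
4. Following eigenfunctions through the barrier
5. Choosing an inverse holomorphically
6. Pushing branches to the deepest wells

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $n$, and let
$$H_t=\Delta+tA+t^2V$$
act on sections of a Hermitian vector bundle. Here $\Delta$ is a selfadjoint Laplacian, $A$ is a symmetric endomorphism and $V$ is a real function, all smooth. The eigenvalues of $H_t$ can be arranged in real analytic branches $\lambda(t)$. The $j$-th smallest eigenvalue is $t^2\min V+o(t^2)$, but a branch may cross infinitely many others. Can it stay at a higher energy forever?

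Hillairet [10] on $\mathbb R^n$, and Haller [8] in the present setting, proved that $\lambda(t)/t^2$ tends to a critical value of $V$. Hillairet also noted that on the line the limit is the minimum, because there are no crossings. Haller conjectured that the limit is always $\min V$ if the minima are nondegenerate. He also asked whether the harmonic approximation at the deepest wells describes all branches. Burghelea [4] made the corresponding conjecture for Witten Laplacians.

We answer both of Haller's questions affirmatively for every Morse function $V$. Each branch satisfies
$$\lambda(t)=t^2\min V+\omega t+\omega_1t^{1/2}+O(1),$$
where $\omega$ is an eigenvalue of the harmonic oscillator at an absolute minimum. Nothing is assumed about frequencies, multiplicities or coinciding critical values. The branch need only be continuous, so it may turn at every crossing. Burghelea's conjecture follows whenever $|df|^2$ is a Morse function. Degenerate critical points above the minimum are not covered.

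The proof is by contradiction. A branch with a higher limit must stay in a finite cluster of eigenvalues attached to some wells (section 2). The difficulty is that it might use crossings inside the cluster to dodge the eigenvalues descending from the deeper region. We construct a bounded coordinate on the cluster in which the wells change slowly (sections 3 and 5). We also show that the eigenfunction really reaches the deeper region (section 4). This forces the coordinate to decrease by more than its total range (section 6).

## 2. Locating a branch

**2.1. Preliminaries.** Write $\Delta=\nabla^*\nabla+A_0$. Forgetting the complex structure, we may assume that the bundle is real. We then complexify it, and $\top$ denotes the transpose for the bilinear $L^2$-pairing. The $L^2$-norm over a set $O$ is $\|\cdot\|_O$. A small parameter $\varepsilon$ will appear. Constants $c,C$ do not depend on it, while $C_\varepsilon$, $o(1)$ and the meaning of "large $t$" may.

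A *branch* is a continuous function on $(0,\infty)$ with $\lambda(t)\in\operatorname{spec}H_t$. By [12, VII.3.9] it is piecewise analytic. Its right derivative satisfies, for a suitable real unit eigenvector $u=u(t)$,
$$\lambda'=\langle(A+2tV)u,u\rangle,\qquad t\lambda'=2\lambda-2\|\nabla u\|^2+O(t).\tag1$$
As in [8], $\lambda/t^2+C/t$ is therefore eventually nonincreasing, and $\lambda/t^2$ has a limit $\mu$. Subtracting $\mu$ from $V$, we assume $\mu=0$. Then $\lambda\ge-Ct$.

*Until the end of 6.1 we assume that the critical points in $V^{-1}(0)$ are nondegenerate.* Let $\Sigma$ be the set of these points. The local minima in $\Sigma$ are called *wells*, and the other points of $\Sigma$ *saddles*. Put
$$\Omega=\overline{\{V<0\}},\qquad r^2=|\nabla V|^2+V^2 .$$
Then $r$ vanishes only on $\Sigma$, where it is comparable to the distance from $\Sigma$, and $|V|\le Cr^2$. Around each point of $\Sigma$ we fix a small coordinate ball in which $V=\sum a_jx_j^2$ and the metric is Euclidean at $x=0$.

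**2.2. Result.** *Let $t$ be real and large and $|\lambda|\le Ct$.*

(1) (Agmon [1], see also [9].) *Let $\delta>0$, and let $\psi$ be Lipschitz with $|\nabla\psi|^2\le(1-\delta)\max(V,0)$. If $H_tu=\lambda u$, then $\|e^{t\psi}u\|\le C_\delta\|e^{t\psi}u\|_{\{V\le\delta\}}$.*

(2) (See [5], [15, §7.2].) *For each nonempty open set $O$ there is $K_0$ such that $\|w\|\le e^{K_0t}(\|(H_t-\lambda)w\|+\|w\|_O)$ for all $w$.*

Assertion (2) comes from the Carleman inequality for the Laplacian. That inequality absorbs lower order terms, so it holds on bundles.

**2.3. Lemma.** *For a vector field $X$ and a function $m$ put*
$$q(\xi)=2\langle\nabla_\xi X,\xi\rangle+2m|\xi|^2,\qquad b=2mV-XV,\qquad \mathcal D=2\nabla_X+\operatorname{div}X+2m.$$
*For real $t\ge1$ and real $\lambda$,*
$$\operatorname{Re}\langle(H_t-\lambda)w,\mathcal Dw\rangle=\int q(\nabla w)+(t^2b-2m\lambda)|w|^2,$$
*up to an error of at most*
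$$C\int t(|X|+|m|)|w|^2+\big(|X|+|d(\operatorname{div}X+2m)|\big)|w||\nabla w|.$$

*Proof.* This is the Rellich–Morawetz identity, obtained by integration by parts. The error collects the curvature term, the derivative of $\operatorname{div}X+2m$, and the term $(2m-\nabla_X)(tA+A_0)$. ∎

**2.4. Levels.** The *levels* are the eigenvalues of the oscillators $\sum(-\partial_j^2+a_jy_j^2)+A(p)$ at the wells $p$. Let $\omega$ be a level of total multiplicity $k$, with real orthonormal eigenfunctions $h$. Let $\Phi(t):\mathbb C^k\to L^2$ have the columns $t^{n/4}\chi(x)h(\sqrt t\,x)$, where $\chi$ is a cutoff in the coordinate ball of the corresponding well. If $\omega$ is not a level, put $\Phi=0$.

The map $\Phi$ is holomorphic and bounded on every sector
$$\Gamma_\varepsilon=\{|\arg t|<\pi/2-\varepsilon\}.$$
Statements "on $\Gamma_\varepsilon$" always refer to large $|t|$.

**2.5. Compactness lemma.** *Let $t\to\infty$ in $\Gamma_\varepsilon$ and $\lambda/t\to\omega$. Assume that $\omega$ is real, or that there are no saddles. Put $B=H_t-\lambda+t\Phi\Phi^\top$, and let $O$ be a neighborhood of $\Sigma$. Then there is no sequence $w$ with*
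$$\|w\|=1,\qquad\|\nabla w\|^2=O(|t|),\qquad\|Bw\|=O(|t|),\qquad\|Bw\|_O=o(|t|).$$
*In particular, uniformly in $w$,*
$$|t|\|w\|^2\le o(1)\big(\|\nabla w\|^2+\|Bw\|^2\big).\tag1$$

*Proof.* Suppose that there is such a sequence. Cover $M$ with bounded overlap by balls $O'$ of radius $|t|^{-1/2}$. For a large constant $\Lambda$, those with
$$|t|^{-1}\|\nabla w\|_{O'}^2+|t|^{-2}\|(\Delta+t^2V)w\|_{O'}^2\le\Lambda\|w\|_{O'}^2$$
carry at least half of the mass.

Rescale a sequence of such balls to unit size and normalize $w$ on them. A subsequence converges in $L^2$ to a nonzero limit, and $|t|Vw$ is bounded in $H^{-1}$. Suppose that $|t|^{1/2}r\to\infty$ at the centers. Then $\sup_{O'}|tV|\to\infty$, and a subsequence of $V/\sup_{O'}|V|$ tends to a nonzero affine function annihilating the limit. This is impossible.

So half of the mass lies within $O(|t|^{-1/2})$ of $\Sigma$. Rescaling at a suitable $p\in\Sigma$ gives a nonzero weak limit $w_\infty\in H^1(\mathbb R^n)$. With $\tau=\lim t/|t|$, it is annihilated by
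$$\sum(-\partial_j^2+\tau^2a_jy_j^2)+\tau\big(A(p)-\omega+\Pi_\tau\big),$$
where $\Pi_\tau$ is the rescaled limit of $\Phi\Phi^\top$.

At a well, pair this equation with the functions $h(\sqrt\tau\,y)$, where $h$ runs through all eigenfunctions of the oscillator. They are total in $L^2$, and $\Pi_\tau$ has moved the zero eigenvalues to $\tau$. Hence $w_\infty=0$.

At a saddle $\Pi_\tau=0$. If $\tau\ne1$, use in the same way the Hermite functions of the Gaussians $\exp(-b_jy_j^2/2)$, where $b_j^2=\tau^2a_j$ and $\operatorname{Re}b_j>0$. For $a_j<0$ the numbers $b_j/\tau$ are imaginary and of one sign, so no eigenvalue vanishes. If $\tau=1$, the operator is essentially selfadjoint and contains an inverted oscillator, so it has no point spectrum. In each case we get a contradiction. ∎

A *filling* is a smooth function $\tilde V\ge0$ which vanishes only at the wells and equals $V$ on their coordinate balls. We can arrange that $\tilde V=V$ outside any given neighborhood of $\Omega$. Let $\tilde H_t$ be the corresponding operator.

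**2.6. Splitting lemma.** *On $\Gamma_\varepsilon$, with constants depending on $\varepsilon$, the following hold.*

(1) *$\|(\tilde H_t-\lambda)^{-1}\|=O(|t|^{-1})$ if $\lambda/t$ stays in a compact set containing no level.*

(2) *The Riesz projection $\Pi(t)$ for a small circle $|\lambda/t-\omega|=c$ is bounded, and the columns of $F=\Pi\Phi$ form a basis of its range.*

(3) *$\tilde H_tF=FD$, where $D(t)=\omega t+t^{1/2}D_1+O(1)$ is holomorphic and $D_1$ is a constant real symmetric matrix.*

*So each eigenvalue of $D$ is $\omega t+\omega_1t^{1/2}+O(1)$ for an eigenvalue $\omega_1$ of $D_1$. The characteristic polynomial of $D$ splits holomorphically according to $\omega_1$.*

For real $t$ this is the harmonic approximation [9], [13]. Splitting off a cluster, centering it, rescaling and splitting again is the procedure of [2, 3.8 and 7.6].

*Proof.* The real part of $t^{-1}\langle(\tilde H_t-\lambda)w,w\rangle$ gives
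$$\|\nabla w\|^2\le C_\varepsilon\big(|t|\|w\|^2+\|(\tilde H_t-\lambda)w\|\|w\|\big).$$
Since the operator has index zero, (1) follows from 2.5 applied to $\tilde V$. Hence $\Pi$ is bounded.

Taylor expansion at the wells gives $(\tilde H_t-\omega t)\Phi=O(|t|^{1/2})$ and
$$\Phi^\top\Phi=1+O(|t|^{-1/2}),\qquad\Phi^\top(\tilde H_t-\omega t)\Phi=t^{1/2}D_1+O(1).$$
Thus $(1-\Pi)\Phi=O(|t|^{-1/2})$. If the rank of $\Pi$ exceeded $k$, then for real $t$ its range would contain unit vectors with $\Phi^\top w=0$, contrary to 2.5. This proves (2). Finally, (3) follows from $D=\omega t+(\Phi^\top F)^{-1}\Phi^\top(\tilde H_t-\omega t)F$. ∎

**2.7. Proposition.** *Fix a filling. The branch has the following properties.*

(1) *$\lambda=O(t)$.*

(2) *There is $c>0$ such that, for every $C$ and large $t$, the inequality $\lambda'(t)\ge-C$ implies $\operatorname{dist}(\lambda(t),\operatorname{spec}\tilde H_t)\le e^{-ct}$.*

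(3) *For one of the functions $\zeta(t)=\omega t+\omega_1t^{1/2}$ of 2.6, the difference $z(t)=\lambda(t)-\zeta(t)$ is bounded for large $t$.*

*Proof.* (1) Put $\eta=(\lambda+Ct)/t^2$, with $C$ so large that $\eta\ge1/t$. Then $\eta\to0$. We claim that
$$t\lambda'-\lambda=t^2\langle Vu,u\rangle-\|\nabla u\|^2+O(1)\le Ct^2\eta^{5/4}.$$
By 2.1.(1) we may assume $\|\nabla u\|^2\le Ct^2\eta$. Lemma 2.3 with $X=-\nabla V$ and $m=V/2$ then gives $\|ru\|^2\le C\eta$.

Let $s=\eta^{1/4}$, and let $\chi$ be a sum of radially decreasing cutoffs of radius $s$ at the points of $\Sigma$. Take $X=-\frac12\chi\sum x_j\partial_j$ and $m=\frac12(1-\chi)$. Then $b=V$, $q(\xi)\ge-(1+Cs)|\xi|^2$ and $\int m|u|^2\le C\eta/s^2$. By 2.3,
$$t^2\langle Vu,u\rangle-\|\nabla u\|^2\le C\big(st^2\eta+t^2\eta^2/s^2+t\eta^{1/2}/s\big),$$
which proves the claim.

It follows that $(\log t\eta)'\le C\eta^{1/4}/t$. This first gives $\eta=O(t^{-1/2})$, and then $t\eta=O(1)$.

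(2) Now 2.1.(1) gives $\|\nabla u\|^2=O(t)$. Let $\chi$ be supported in the coordinate balls of the wells and equal to $1$ on the supports of the maps $\Phi$. By 2.2.(1) and interior estimates, $[\Delta,\chi]u=O(e^{-2ct})$. Apply 2.5.(1) along subsequences on which $\lambda/t$ converges. It shows that $(1-\chi)u\to0$. So $\chi u$ is the required quasimode of $\tilde H_t$.

(3) In the region $|\lambda|\le Ct$, the spectrum of $\tilde H_t$ lies within a distance $R$ of finitely many curves $\zeta_i$. Their mutual distances tend to infinity. By (2), $\lambda'\to-\infty$ along the times at which $|\lambda-\zeta_i|\ge R+1$ for all $i$. So for large $t$ the branch crosses the curves $\zeta_i\pm(R+2)$ only downwards. It therefore ends inside one of the bands between them, or outside all of them. The second case contradicts $\lambda\ge-Ct$. ∎

## 3. Choosing a slow coordinate

This section is pure function theory. Holomorphy in the coupling constant on sectors of opening almost $\pi$ was used by Fefferman, Shapiro and Weinstein [7] to bound tunneling from below outside a set of density zero.

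**3.1.** A set $\mathcal T\subset[1,\infty)$ is *null* if $\int_{\mathcal T\cap[1,T]}dt/t=o(\log T)$. It is *thin* if its $1$-neighborhood is null. All its $R$-neighborhoods are then null. We write $\nu_h$ for the Riesz measure of a subharmonic function $h$, normalized so that $\log|t|$ has mass $1$.

**3.2. Lemma.** *If $h$ is subharmonic on $\Gamma_\varepsilon$ and $|h|\le K\operatorname{Re}t$, then for large $t_0$*
$$\int_{t_0\le|t|\le T,\ |\arg t|\le\pi/4}\frac{d\nu_h}{|t|}\le CK\varepsilon\log T+O(1).$$
*If the hypothesis holds for all $\varepsilon$ with the same $K$, the integral is $o(\log T)$.*

*Proof.* This is a form of Carleman's formula. Cut off $\cos\theta$ between $|\theta|=\pi/2-2\varepsilon$ and $|\theta|=\pi/2-\varepsilon$, and call the result $g(\theta)$. The Laplacian of $g(\arg t)/|t|$ is $(g''+g)/|t|^3$. It is supported in two angles of size $\varepsilon$, where $|g''+g|\le C/\varepsilon$ and $|h|\le2K\varepsilon|t|$. Now apply Green's formula. Radial cutoffs at the scales $t_0$ and $T$ contribute $O(1)$. ∎

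**3.3. Lemma.** *Consider a disc of radius $R$ with real center.*

(1) *There is an absolute $\delta_0\in(0,1)$ with the following property. Let $f$ be holomorphic with values in a Hilbert space, and let $\nu_{\log\|f\|}$ have mass at most $\delta_0$ in the disc. Then on the disc of radius $R/2$ the component of $f'$ orthogonal to $f$ has norm at most $C\|f\|/R$.*

(2) *For each bounded semialgebraic function $\Psi$ on $\mathbb R^d$ there are a polynomial $Q\ne0$ and a constant $C$ with the following property. Let $f$ be a holomorphic map to $\mathbb C^d$, real on the real axis, such that $Q\circ f$ has no zero in the disc. Then $\Psi\circ f$ is analytic on the real diameter, and $|(\Psi\circ f)'|\le C/R$ on its middle half.*

*Proof.* Let $R=1$.

(1) Divide $f$ by a scalar function without zeros so that $-\log\|f\|$ becomes a Green potential. Then $\|f\|\le1$, and the area integral of $-\log\|f\|$ is at most $C\delta_0$. Cauchy's estimate bounds $f'$ on the disc of radius $3/4$. So $\|f\|\ge1/2$ on the disc of radius $1/2$ if $\delta_0$ is small.

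(2) By [3], $\Psi$ is continuous off an algebraic hypersurface $Q_0=0$, and it satisfies a squarefree polynomial equation $P(x,\Psi(x))=0$. Choose $y_1\neq y_2$ with $P(\cdot,y_i)\ne0$. Let $Q$ be the product of $Q_0$, the two polynomials $P(\cdot,y_i)$, and the leading coefficient and discriminant of $P$ in the last variable. The roots of $P(f(t),\cdot)$ are then distinct holomorphic functions omitting $y_1$ and $y_2$. One of them equals $\Psi\circ f$ on the diameter. Landau's theorem on functions omitting two values gives the bound. ∎

For a real symmetric $k\times k$ matrix $N$ and a real linear map $L$ from $\mathbb R^k$ to a Hilbert space, put
$$U(N,L)=1+2iL(N-iL^\top L)^{-1}L^\top .$$
This operator is unitary whenever it is defined, and it is defined if $L$ is injective.

**3.4. Proposition.** *Given $k,m,K,R_0$, there is $C$ such that the following holds for small $\varepsilon$. Let $\mathcal H$ be a real Hilbert space. Let the symmetric $k\times k$ matrix $N(t,z)$ and the map $L(t,z):\mathbb C^k\to\mathcal H_{\mathbb C}$ be polynomials in $z$ of degree less than $m$. Assume that their coefficients are holomorphic on $\Gamma_\varepsilon$, real for real $t$, and bounded by $e^{K\operatorname{Re}t}$. Let $\mathcal T$ be thin.*

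*Then there are arbitrarily distant intervals $I$ of length $1/(C\varepsilon)$, disjoint from $\mathcal T$, and real $C^1$-maps $\tilde N,\tilde L,\ell$ on $I\times[-R_0,R_0]$ such that:*

(1) *$\tilde N$ is symmetric, and $\tilde L$ is injective with values in $\mathcal H\oplus\mathbb R^{km}$. The differences $\tilde N-N$, $\tilde L-L$ and their first derivatives have norm at most $e^{-Kt}$.*

(2) *The function $\ell$ is scalar. With $\tilde U=U(\tilde N,\tilde L)$ and $v=-\partial_t\ell/\partial_z\ell$,*
$$|\ell|\le C,\qquad\partial_z\ell\ge1+\|\partial_z\tilde U\|,\qquad|v|+\|(\partial_t+v\partial_z)\tilde U\|\le C\varepsilon .$$

*Proof. Reduction to finite dimension.* Let $f_1,\dots,f_{km}$ be the coefficient vectors of $L$. Add to $f_j$ the $j$-th basis vector of $\mathbb R^{km}$, multiplied by $e^{-2Kt}$. For real $t$ the Gram matrix $(f_i^\top f_j)$ is now at least $e^{-4Kt}$. The Gram–Schmidt process writes $(f_1,\dots,f_{km})$ as an isometry $J(t)$ times the Cholesky factor of the Gram matrix.

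Let $g(t)\in\mathbb C^d$ list the independent entries of the Gram matrix and of the coefficients of $N$. A real $g$ with positive definite Gram part determines, through the Cholesky factor, a unitary matrix $U^\circ(g,z)$. It is analytic and semialgebraic, and it is rational of bounded degree in $z$.

*The coordinate.* Let $U_i$ be the real and imaginary parts of the entries of $U^\circ$, and put
$$\ell(g,z)=z+\sum_i\int_{-R_0}^z|\partial_zU_i(g,s)|\,ds .$$
Each $U_i(g,\cdot)$ has a bounded number of intervals of monotonicity. So $\ell$ is bounded and semialgebraic. Off an algebraic hypersurface in $g$, each $\partial_zU_i(g,\cdot)$ has finitely many zeros, unless $\partial_zU_i$ vanishes for all $g$ and $z$. There $\ell$ is $C^1$, by dominated convergence.

For a tangent vector $\dot g$ put $v=-(\partial_g\ell\cdot\dot g)/\partial_z\ell$. Let $z_*(g,\dot g)$ be the smallest $z\in[-R_0,R_0]$ which maximizes
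$$|v|+\|\partial_gU^\circ\cdot\dot g+v\,\partial_zU^\circ\|.\tag3$$
The functions $z_*$, $\ell_*=\ell(g,z_*)$ and $U_*=U^\circ(g,z_*)$, extended by zero, are bounded and semialgebraic in $(g,\dot g)$. Let $Q(g,\dot g)$ be the product of their polynomials from 3.3.(2) and an equation of the hypersurface.

*The interval.* For $\gamma=(\gamma_0,\gamma_1)\in[0,1]^{2d}$ put $g_\gamma=g+(\gamma_0+\gamma_1t)e^{-K't}$. If $K'$ is large in terms of $k,m,K$, the maps $\tilde N,\tilde L$ built from $g_\gamma$ and $J$ satisfy (1). Consider the subharmonic functions
$$h_\gamma=\log|Q(g_\gamma,g_\gamma')|+\sum_j\log\|f_1\wedge\dots\wedge f_j\| .$$

As a polynomial in $\gamma$, $Q(g_\gamma,g'_\gamma)$ has a coefficient of modulus at least $e^{-C\operatorname{Re}t}$, as one sees from its part of top degree. For polynomials of bounded degree, the mean of the logarithm of the modulus over the cube differs from the logarithm of the largest coefficient by a bounded amount. Hence the mean of $h_\gamma$ over $\gamma$ is bounded in modulus by $C\operatorname{Re}t$ on $\Gamma_{2\varepsilon}$.

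Average the mass of $\nu_{h_\gamma}$ in the disc of radius $R$ around $t$, over $\gamma$ and logarithmically over $t\le T$. By 3.2 the result is at most $C\varepsilon R+o(1)$. Take $R=\delta_0/(2C\varepsilon)$. We find arbitrarily distant discs which miss $\mathcal T$ and have mass at most $\delta_0$ for some $\gamma$. Let $I$ be the middle half of the diameter of such a disc.

The function $Q(g_\gamma,g'_\gamma)$ has no zero in the disc. By 3.3.(2), $z_*'$, $\ell_*'$ and $U_*'$ are $O(\varepsilon)$ on $I$. At $z=z_*$ we have
$$\ell_*'=(z_*'-v)\partial_z\ell,\qquad U_*'=(\partial_t+v\partial_z)U^\circ+(z_*'-v)\partial_zU^\circ .$$
Since $\partial_z\ell\ge1+\|\partial_zU^\circ\|$, the maximum of (3) is $O(\varepsilon)$.

By 3.3.(1), applied to the wedge products, the spans of $f_1,\dots,f_j$ move with speed $O(\varepsilon)$. So $\|J'\|\le C\varepsilon$. As $\tilde U=1+J(U^\circ-1)J^\top$, this proves (2). ∎

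## 4. Following eigenfunctions through the barrier

From now on assume $\min V<0$, and take $\omega$ and $\zeta$ from 2.7. We need to know that $u$ decays no faster than Agmon's estimate predicts. Toth and Wu [14] proved reverse Agmon estimates under a control hypothesis on the eigenfunctions. We obtain one from holomorphy in $t$.

**4.1. Lemma.** *Fix a filling, and put $\mathbf Fc=(F(D/t)^jc)_{0\le j<k}$ for $c\in\mathbb C^k$. Let $O'\Subset O$ be balls and $O''=O\setminus\overline{O'}$. Let $\psi$ be smooth with $|\nabla\psi|^2>\tilde V$ on $\overline{O'}$, and let $\delta,K>0$. Then for real $t$ outside a thin set, and for all $c$,*
$$\|e^{t\psi}\mathbf Fc\|_O\le e^{\delta t}\big(\|e^{t\psi}\mathbf Fc\|_{O''}+e^{-Kt}|c|\big).$$

*Proof.* Put $v_Oc=(e^{t\psi}\mathbf Fc|_O,\ e^{-Kt}c)$ and $h_O=\frac12\log\det v_O^*v_O$, and similarly for $O''$. Both functions are subharmonic and satisfy the hypothesis of 3.2 on all sectors, with one constant. Since $v_O^*v_O\ge v_{O''}^*v_{O''}$, it suffices to show that $h=h_O-h_{O''}\ge0$ exceeds $\delta t$ only on a thin set.

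Let $|\arg t|\le\pi/4$, and let $\kappa(t)$ be the Laplacian of $h_O$. It is twice the squared Hilbert–Schmidt norm of the second fundamental form of the range of $v_O$. Fix $c$ and put $w=e^{t\psi}\mathbf Fc$. Then there is $c_1$ such that $\dot w=\partial_tw+e^{t\psi}\mathbf Fc_1$ satisfies $\|\dot w\|_O\le\kappa^{1/2}\|v_Oc\|$.

By the Cayley–Hamilton theorem, $\tilde H_t\mathbf F=tZ\mathbf F$, where $Z$ is the companion matrix of $D/t$. It is bounded and holomorphic. So $Qw=0$ and $Q'w+Q\dot w=0$, where
$$Q=\Delta+tT+t^2(\tilde V-|\nabla\psi|^2)+t(A-Z)$$
and $T=2\nabla_{\nabla\psi}+\operatorname{div}\nabla\psi$ is skew.

Let $\chi=1$ on $O'$, with support in $O\cap\{|\nabla\psi|^2>\tilde V\}$. Interior estimates give $\|Q\chi^2w\|\le C|t|\|w\|_O$. The semiclassical principal symbol of $Q$ is scalar, so $|\langle[Q,Q^*]\chi^2w,\chi^2w\rangle|\le C|t|^3\|w\|_O^2$. Hence $\|Q^*\chi^2w\|\le C|t|^{3/2}\|w\|_O$. The real part of $\langle Q'w,\chi^2w\rangle=-\langle\dot w,Q^*\chi^2w\rangle$ now yields
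$$\|w\|_{O'}^2\le C\big((|t|\kappa)^{1/2}+|t|^{-1}\big)\|v_Oc\|^2 .$$
Thus $h\le C$ where $|t|\kappa$ is small. As $h\le C|t|$ everywhere, we get $h\le C+C|t|^2\kappa$.

For real $t$ use Jensen's formula on the disc $|s-t|<t/2$:
$$h(t)\le C+C\int d\nu_{h_O}(s)+\int\log\frac{t}{2|s-t|}\,d\nu_{h_{O''}}(s),$$
with both integrals over this disc. By 3.2, $\int^Th(t)\,dt/t^2=o(\log T)$. So the set $\{h>\delta t/2\}$ is null.

To get thinness, consider $f=e^{2h_O}-e^{\delta t}e^{2h_{O''}}$ on the real axis. It extends holomorphically by means of the bilinear Gram determinants. We have $f>e^{-2kKt}$ where $h>\delta t$, and $f\le0$ where $h\le\delta t/2$. Between two such points, $f-\gamma e^{-2kKt}$ has a zero for every $\gamma\in(0,1)$. Apply 3.2 to $\int_0^1\log|f-\gamma e^{-2kKt}|\,d\gamma$. It shows that the points of $\{h\le\delta t/2\}$ within distance $1$ of $\{h>\delta t\}$ form a null set too. ∎

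Let $d$ be the Agmon distance, for which the length of a path is $\int\max(V,0)^{1/2}|dx|$.

**4.2. Lemma.** *There is a neighborhood $\mathcal U$ of the saddles such that $d(p,x)\ge d(p,\Omega)$ for all wells $p$ and all $x\in\mathcal U$.*

*Proof.* Otherwise there are paths of length less than $d(p,\Omega)$ from $p$ to points $x_j$ tending to a saddle. They avoid $\Omega$. The triangle inequality gives two facts. The length $l$ remaining after a point $y$ of the path is less than $d(y,\Omega)$. Each subpath is minimizing up to the error $d(x_j,\Omega)\to0$.

Consider the final part of the path in a small coordinate ball around the saddle. Descending along $-\nabla V$, or going straight to the saddle, shows that $d(y,\Omega)\le CV(y)^{3/2}/|y|$. So $l$ decreases at a rate $V^{1/2}\ge c(l|y|)^{1/3}$ with respect to Riemannian arc length. Therefore the path can travel a further distance $|y|/2$ only if $l\ge c|y|^2$. It follows that $V(y)\ge c|y|^2$ on the path as long as $|y|\ge2|x_j|$.

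In the limit we get a minimizing Agmon geodesic in $\{V>0\}$ which approaches the saddle. Parametrize it so that $|\dot y|^2=V$. It then stays in the ball for an infinite time, and it locally minimizes $\int(|\dot y|^2+V)\,ds$ on each finite interval.

Choose $i$ with $a_i<0$, and vary the geodesic by $\sin(\pi s/S)\,\partial_i$ on an interval of length $S$. The second variation is $S(\pi^2/S^2+a_i+o(1))$, where $o(1)$ refers to the radius of the ball. This is negative for large $S$ and a small ball, a contradiction. ∎

**4.3. Decay exponents.** In 4.1 let the data run through countable families: fillings equal to $V$ outside shrinking neighborhoods of $\Omega$, a base of balls, a $C^1$-dense set of functions $\psi$, and rational $\delta,K$. Call a sequence $t\to\infty$ *admissible* if it meets each of the resulting thin sets only finitely often. Every set which is not thin contains an admissible sequence.

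Pass to a subsequence on which $-t^{-1}\log\|u\|_O$ converges for all $O$ in the base. Let $\sigma(x)\ge0$ be the supremum of these limits over $O\ni x$. The function $\sigma$ is lower semicontinuous, and it is finite by 2.2.(2). The exponential growth rate of $\|e^{t\psi}u\|_O$ is at least $\sup_O(\psi-\sigma)$ for open $O$, and at most this for compact $O$. Put $\sigma_0=\min_\Omega\sigma$.

**Proposition.** *Along an admissible sequence, $\sigma\ge\sigma_0-d(\cdot,\Omega)$ on $M$, and $\sigma\ge\sigma_0$ on $\mathcal U$.*

*Proof. Claim.* Let $x\notin\Omega$ and $\sigma(x)<\sigma_0$, and let $\psi$ be smooth with $|\nabla\psi(x)|^2>V(x)$. Then $\sigma-\psi$ has no local minimum at $x$.

Suppose that it has one, which we may assume strict. Put $\beta=\psi(x)-\sigma(x)$. Choose small balls $x\in O'\Subset O$ and $\delta>0$ with
$$\psi-\sigma<\beta-2\delta\ \text{ on }\overline{O''},\qquad\psi-\sigma_0<\beta-3\delta\ \text{ on }\overline O .$$
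After a small perturbation, $\psi$ belongs to the countable family.

Choose a compact neighborhood of $\Omega$ which misses $O$ and on which $\sigma>\sigma_0-\delta$. Choose a filling and a cutoff $\chi$ which equals $1$ outside this neighborhood and vanishes where $\tilde V\ne V$. Then $(\tilde H_t-\lambda)\chi u=O(e^{-(\sigma_0-\delta)t})$. Write $\Pi\chi u=Fc$. By 2.6, $c$ is bounded and
$$F(D/t)^jc=(\lambda/t)^j\chi u+O(e^{-(\sigma_0-\delta)t}).$$
So the left side in 4.1 is at least $e^{(\beta-o(1))t}$. For large $K$ the right side is $O(e^{(\beta-\delta)t})$. This proves the claim.

Put $\tau=\min(\sigma,\sigma_0)$. Let $\Lambda>\sup\sqrt V$ on a small ball of radius $2s$ around a point $x_1$, disjoint from $\Omega$. Choose $\phi$ with $\phi'\ge\Lambda$, $\phi(2s)>\sigma_0$, and $\phi(s')=\Lambda s'$ for $s'\le s$. By the claim, $\tau+\phi(\operatorname{dist}(\cdot,x_1))$ can take its minimum over the closed ball only at $x_1$. Hence $\tau$ is locally Lipschitz off $\Omega$, with $|\nabla\tau|\le\sqrt V$. Since $\tau$ is lower semicontinuous and equals $\sigma_0$ on $\Omega$, the first assertion follows.

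Now use 2.2.(1) with $\psi=-(1-\delta)d(x,\cdot)$, and let $\delta\to0$. It gives
$$\sigma(x)\ge\min\big(\sigma_0,\ \min_p(\sigma(p)+d(p,x))\big),$$
where $p$ runs through the wells. The second assertion follows from the first one and 4.2. ∎

**4.4. Lemma.** *There are smooth functions $G$ and $\theta>0$, a vector field $Y$, and $\varepsilon_0>0$ such that:*

(1) *$G\ge-V$, with equality outside $\mathcal U$ and near the wells, and $G=1$ at the saddles.*

(2) *$|Y|\le Cr$, and $Y=\nabla G$ where $|G|\le\varepsilon_0$.*

(3) *For $(X,m)=(Y,\theta)$ in 2.3, we have $q(\xi)\ge c|\xi|^2$ on $M$ and $b\ge cr^2$ on $\{V\ge-\varepsilon_0\}$.*

*Proof.* Put $G=\chi^2-V$ for a cutoff $\chi$ at the saddles. Patch together the fields $\sum_{a_j<0}x_j\partial_j$ near the saddles, $\nabla G$ where $|G|$ is small, and $-\nabla V$ elsewhere. Each of them satisfies $YV<0$ on its part of $V^{-1}(0)\setminus\Sigma$. For the second this holds because $\chi$, and hence $\nabla\chi^2$, is small there.

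Take $\theta\ge\frac12$. Let $\theta=\frac12$ close to the saddles, where then $b=\sum|a_j|x_j^2$. Let $\theta$ be a large constant wherever $Y$ differs from the first field. Then $q$ is positive definite and $b\ge cr^2$ on $\{V\ge0\}$. Continuity gives (3). ∎

We take $\varepsilon_0<-\min V$, and put
$$\|u\|_*=\|u\|_{\{V<-\varepsilon_0\}},\qquad\Omega_\varepsilon=\{-\varepsilon\le V\le-\varepsilon/2\}.$$

**4.5. Proposition.** *There are $C$ and $\gamma\in(0,1)$ such that for each small $\varepsilon$, and for $t$ outside a thin set,*
$$\int_{\Omega_\varepsilon}r^2\big(|\nabla u|^2+\varepsilon t^2|u|^2\big)\le C\varepsilon^{1+\gamma}t^2\|u\|_*^2 .$$

*Proof.* It suffices to prove this for large $t$ in an admissible sequence along which $\sigma$ is defined. Put
$$s=(\varepsilon^2+V^2)^{1/2},\qquad X=s^{-\gamma}Y,\qquad m=s^{-\gamma}(\theta+C_1\gamma r^2/s).$$
Note that $|Y||\nabla s^{-\gamma}|\le C\gamma s^{-\gamma-1}r^2$. Choose $C_1$ large and then $\gamma$ small. Uniformly in $\varepsilon$,
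$$q(\xi)\ge cs^{-\gamma}(1+r^2/s)|\xi|^2,\qquad b\ge cs^{-\gamma}r^2-C1_{\{V<-\varepsilon_0\}}.$$

We combine this multiplier with a weight which becomes constant, as in [5], [6]. Let $\psi=\beta\phi(G)$, where $\phi$ is smooth and nondecreasing, $\phi(g)=g$ for $g\le0$, and $\phi$ is constant for $g\ge\varepsilon/4$. Let $\chi=1$ where $G\ge-\delta$ and $\chi=0$ where $G\le-2\delta$, except that we put $\chi=0$ on the small components around the wells. We shall choose $\beta>0$ small in terms of $\varepsilon$, and then $\delta$ small in terms of $\beta$.

The section $w=\chi e^{t\psi}u$ satisfies
$$(H_t-\lambda)w=t^2|\nabla\psi|^2w-2t\nabla_{\nabla\psi}w-t(\operatorname{div}\nabla\psi)w+f,\qquad f=e^{t\psi}[\Delta,\chi]u .$$
On the support of $d\chi$ we have $\psi\le-\beta\delta$. By 4.3 we also have $\sigma\ge\sigma_0-C\delta^{3/2}$ there, both inside and outside $\mathcal U$. On $\Omega$ we have $\psi\ge0$. So $\|f\|\le\|w\|$ for small $\delta$ and large $t$.

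Pair the equation with $\mathcal Dw$. Where $\chi\nabla\psi\ne0$, the field $X$ is a positive multiple of $\nabla\psi$, and $r\ge c$. Hence $-4t\langle\nabla_{\nabla\psi}w,\nabla_Xw\rangle\le0$. The first term contributes $t^2\int(2m|\nabla\psi|^2-X|\nabla\psi|^2)|w|^2$. This and the remaining terms with derivatives of $\psi$ are at most $C_\varepsilon\beta(\|\nabla w\|^2+t^2\|rw\|^2)$. They are absorbed for small $\beta$.

Near the saddles $\psi$ is constant, so 2.5.(1) applies to a cutoff of $w$ there. It gives $t\|w\|^2=o(\|\nabla w\|^2+t^2\|rw\|^2)$. This absorbs $f$, the term with $\lambda$, and the error in 2.3. We are left with
$$\int s^{-\gamma}r^2\big(s^{-1}|\nabla w|^2+t^2|w|^2\big)\le Ct^2\|w\|_*^2 .$$
On $\{V\le-\varepsilon/4\}$ the section $w$ is a constant multiple of $u$, so the assertion follows. ∎

## 5. Choosing an inverse holomorphically

**5.1.** Fix $\varepsilon$ and an arbitrary $R>0$. For $t\in\Gamma_\varepsilon$ and complex $|z|\le R$ put
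$$B(t,z)=H_t-\zeta(t)-z+t\Phi\Phi^\top .$$
Its inverse has poles on the real axis, caused by the region $V<0$. We construct an inverse over $\{V>-\varepsilon\}$ which has none.

With a constant $\Lambda\ge1$ fixed below, put
$$\rho=(r^2+\Lambda\varepsilon)^{1/2},\qquad\alpha=\varepsilon^{-3/2}\rho|V|,\qquad a=\alpha1_{\{V\le-\varepsilon\}},\qquad B_\pm=B\mp ita .$$
We use the norms
$$|\!|\!|w|\!|\!|^2=\varepsilon^{-3/2}|t|^{-1}\int\rho\big(|\nabla w|^2+|t|^2|V||w|^2\big),\qquad[f]=|t|^{-1/2}\|\alpha^{-1/2}f\|.$$
The second is used only for $f$ supported in $\{V\le-\varepsilon/2\}$. Note that $|t|\|\alpha^{1/2}w\|^2\le|\!|\!|w|\!|\!|^2$ and $|V|\le\varepsilon\alpha$.

**5.2. Lemma.** *For $\pm\operatorname{Im}t\ge-c/\varepsilon$ the inverse $P_\pm=B_\pm^{-1}$ exists and has norm at most $C_\varepsilon$. For $|\operatorname{Im}t|\le c/\varepsilon$ we have $|\!|\!|P_\pm f|\!|\!|\le C[f]$.*

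*Proof.* By conjugation it suffices to treat $B_+w=f$. The index is zero, so a priori estimates suffice.

*The case $\operatorname{Im}t\ge1$.* Let $\vartheta=\arg t$. In the imaginary part of $t^{-2}\langle B_+w,w\rangle$ the potential drops out, and the terms with $\nabla w$ and with $a$ have the same sign. Since $\Phi(t)=\Phi(|t|)+O(\vartheta)$, the other terms are at most $C_\varepsilon\vartheta|t|^{-1}\|w\|^2$. As $\vartheta\ge1/|t|$, we get
$$\|\nabla w\|^2\le C_\varepsilon|t|\big(\|w\|^2+\|f\|\|w\|\big).$$
By 2.5, $\|w\|\le\|f\|$ for large $|t|$.

*The case $|\operatorname{Im}t|\le c/\varepsilon$.* Let $\chi_1,\chi_2$ be cutoff functions of $V/\varepsilon$. The first is $1$ for $V\ge-2\varepsilon$ and $0$ for $V\le-3\varepsilon$. The second is $0$ for $V\ge-\varepsilon$ and $1$ for $V\le-2\varepsilon$. Put
$$h=\varepsilon\chi_1/\rho,\qquad X=hY,\qquad m=h\theta+\delta r^2/\rho+C_1\chi_2\rho .$$
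We have $|X|\le C\varepsilon$ and $|Y||\nabla h|\le C\rho$. Where $V\ge-2\varepsilon$ we even have $|Y||\nabla h|\le C\Lambda^{-1}r^2/\rho$. Where $V\ge-\varepsilon$ we have $b\ge(c\varepsilon+2\delta V)r^2/\rho$. Choose $\delta$ small, and then $\Lambda$ and $C_1$ large. Using $\rho^2|V|\le Cr^2(\varepsilon+|V|)$, we find
$$q(\xi)\ge c\rho|\xi|^2,\qquad b\ge c\rho|V|-C\varepsilon^{3/2}a .$$

Apply 2.3 with the real parts of $t$ and $\zeta+z$, and move the other terms of $B_+$ to the right side. Since $X$ vanishes at the wells, $\mathcal D^*\Phi$ is bounded. So $t\Phi\Phi^\top$ contributes at most $C_\varepsilon|t|\|w\|^2$. Dividing by $\varepsilon^{3/2}|t|$, we get
$$|\!|\!|w|\!|\!|^2\le C|t|\|a^{1/2}w\|^2+\frac{C}{\varepsilon^{1/2}|t|}\int_{V\ge-3\varepsilon}\big(|f|+|t|a|w|+|t||\operatorname{Im}t||V||w|\big)|\nabla w|+\mathcal E,$$
where $\mathcal E=C_\varepsilon\big(\|w\|^2+|t|^{-1}\|w\|(\|\nabla w\|+\|f\|)\big)$.

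On $\{-3\varepsilon\le V\le-\varepsilon/2\}$ the function $\alpha$ is comparable to $\varepsilon^{-1/2}\rho$. Also $|V|^{1/2}\le C\rho$ everywhere. So the middle term is at most
$$C|\!|\!|w|\!|\!|\big([f]+|t|^{1/2}\|a^{1/2}w\|+\varepsilon|\operatorname{Im}t|\,|\!|\!|w|\!|\!|\big).$$
The imaginary part of $\langle B_+w,w\rangle$ gives
$$|t|\|a^{1/2}w\|^2\le C|\langle f,w\rangle|+C\varepsilon|\operatorname{Im}t|\,|\!|\!|w|\!|\!|^2+C_\varepsilon\|w\|^2 .$$
Finally, 2.5.(1) gives $\|w\|^2\le o(1)(|\!|\!|w|\!|\!|^2+\|f\|^2/|t|)$.

If $\varepsilon|\operatorname{Im}t|$ is small, these inequalities combine to $|\!|\!|w|\!|\!|\le C[f]$. For arbitrary $f$ they give $|\!|\!|w|\!|\!|+\|w\|\le C_\varepsilon\|f\|$. ∎

**5.3. Proposition.** *There is a family of operators $P(t,z)$, holomorphic for $t\in\Gamma_\varepsilon$ and $|z|<R$ and real for real $(t,z)$, such that:*

(1) *$\|P\|_{L^2\to H^2}\le e^{C\operatorname{Re}t}$.*

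(2) *$BPf=f$ on $\{V>-\varepsilon\}$, and $PBw=w$ for $w$ supported in this set.*

(3) *$|\!|\!|Pf|\!|\!|\le C[f]$ for real $t$.*

*Proof.* Put $\beta=(ta)^{1/2}$ and $S=1+2i\beta P_+\beta$. The resolvent identity gives
$$P_+-P_-=2iP_+\beta^2P_-,\qquad S^{-1}=1-2i\beta P_-\beta,$$
$$\beta P_+=S\beta P_-,\qquad P_-\beta=P_+\beta S^{-1}.$$
By 5.2, $S$ and $S^{-1}$ have norm at most $C$ for $|\operatorname{Im}t|\le c/\varepsilon$. So their derivatives on the real axis are $O(\varepsilon)$. Extend them from a half line $t\ge t_0$ to $\mathbb R$ as constants.

We work in the Banach space of bounded $\frac12$-Hölder operator valued functions of $s=\Lambda'\varepsilon t$. Let $\kappa$ be a Schwartz function with integral $1$ and spectrum in $[-1,1]$. Let $\pi_+$ be a Fourier multiplier whose smooth symbol is $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$, and let $\pi_-=1-\pi_+$. These multipliers are bounded on Hölder spaces. For a function $\Xi$ put
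$$T_+=(\pi_+\Xi)(\kappa*S^{-1}),\qquad T_-=(\kappa*S)(\pi_-\Xi).$$
The differences $\kappa*S^{\pm1}-S^{\pm1}$ have norm $O(1/\Lambda')$. So the map $\Xi\mapsto T_+S+S^{-1}T_-$ is within $O(1/\Lambda')$ of the identity. For a large $\Lambda'$, independent of $\varepsilon$, the Neumann series solves
$$T_+S+S^{-1}T_-=2$$
with $\|T_\pm\|\le C$, holomorphically in $z$.

The spectrum of $T_\pm$ lies in $\pm[-2,\infty)$. So $T_\pm$ extends holomorphically to $\pm\operatorname{Im}t>0$, with the bound $Ce^{2\Lambda'\varepsilon|\operatorname{Im}t|}$. Define
$$P=P_\pm\mp iP_\pm\beta T_\pm\beta P_\pm\qquad\text{for }\pm\operatorname{Im}t\ge0 .$$
On the real axis the two expressions differ by $iP_+\beta(2-T_+S-S^{-1}T_-)\beta P_-=0$. By Morera's theorem $P$ is holomorphic.

Assertion (1) follows from ellipticity and from $\varepsilon|t|\le2\operatorname{Re}t$ on $\Gamma_\varepsilon$. Assertion (2) holds because $\beta=0$ on $\{V>-\varepsilon\}$. Assertion (3) follows by applying 5.2 twice. Averaging $P(t,z)$ with $\overline{P(\bar t,\bar z)}$ makes it real and preserves (1)–(3). ∎

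## 6. Pushing branches to the deepest wells

**6.1. Theorem.** *Let $\lambda(t)$ be a continuous choice of eigenvalue of $H_t=\Delta+tA+t^2V$ on a closed connected manifold, and let $\mu=\lim_{t\to\infty}\lambda(t)/t^2$. Suppose that all critical points of $V$ in $V^{-1}(\mu)$ are nondegenerate. Then $\mu=\min V$, and*
$$\lambda(t)=\mu t^2+\omega t+\omega_1t^{1/2}+O(1)$$
*for a level $\omega$ of the absolute minima and a real number $\omega_1$.*

Hillairet and Judge [11] excluded certain branches for hyperbolic triangles by adding up the effect of infinitely many crossings. Their argument rests on an asymptotic separation of variables, which is not available here.

*Proof.* Normalize $\mu=0$. By 2.7 we only have to exclude $\min V<0$. So assume $\min V<0$, and let $|z(t)|\le R_0$.

Fix a filling. Let $p(t,z)$ be the monic factor of $\det(\zeta+z-D)$ which has the bounded roots, see 2.6. Given a small $\varepsilon$, choose $R>4R_0$ so that these roots lie in $|z|<R/4$ on $\Gamma_\varepsilon$. Take $P$ from 5.3.

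*Step 1. Reduction to matrices.* Let $\chi$ be a cutoff function of $V/\varepsilon$, equal to $1$ for $V\ge-\varepsilon/2$ and supported in $\{V>-\varepsilon\}$. Put
$$W=\chi P\Phi,\qquad L=BW-\Phi=[\Delta,\chi]P\Phi,\qquad\hat L=(t\alpha)^{-1/2}L,$$
$$N=\Phi^\top W+W^\top\Phi-W^\top BW-t^{-1},\qquad\Theta=N-i\hat L^\top\hat L .$$
The maps $L$ and $\hat L$ take values in $L^2(\Omega_\varepsilon)$. Both $N$ and $\hat L$ are holomorphic, real for real $(t,z)$, and bounded by $e^{C\operatorname{Re}t}$.

At the point $(t,z(t))$ put
$$e=t\Phi^\top u,\qquad y=u-We,\qquad\xi=(t\alpha)^{1/2}y|_{\Omega_\varepsilon}-i\hat Le .$$
From $Bu=\Phi e$ we get the first of the following identities. Pairing it with $W$ gives the other two.
$$By=-Le,\qquad L^\top y=Ne,\qquad\hat L^\top\xi=\Theta e .\tag1$$

*Step 2. The size of $\xi$.* Since $|\nabla\chi|\le Cr/\varepsilon$, we have $\big[[\Delta,\chi]w\big]\le C|\!|\!|w|\!|\!|_{\Omega_\varepsilon}$ for large $t$. By 5.3.(2),
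$$P\Phi e=\chi u-P[\Delta,\chi]u .$$
So 5.3.(3) gives $\|\xi\|\le C|\!|\!|u|\!|\!|_{\Omega_\varepsilon}$. On $\Omega_\varepsilon$ we have $\rho\le C\varepsilon^{-1/2}r^2$. By 4.5, outside a thin set $\mathcal T$,
$$\|\xi\|^2\le C\varepsilon^{\gamma-1}t\|u\|_*^2 .$$

Put $\kappa=\|\nabla y\|^2/t$. By 2.5.(1), $\|y\|^2=o(\kappa+\|\xi\|^2)$. On $\{V<-\varepsilon_0/2\}$ we have $y=u$. Pairing the eigenvalue equation with a cutoff of $u$ there gives $t\|u\|_*^2\le C(\kappa+\|y\|^2)$. Hence, for large $t\notin\mathcal T$,
$$\|\xi\|^2\le C\varepsilon^{\gamma-1}\kappa,\qquad\|y\|^2=o(\kappa).\tag2$$

*Step 3. For real $(t,z)$ we have $\|\Theta^{-1}\|\le e^{Ct}$.* Let $x\in\mathbb C^k$ with $|x|=1$ and $|\Theta x|\le1$. The imaginary part of $\langle\Theta x,x\rangle$ shows that $\|Lx\|+|Nx|\le e^{Ct}|\Theta x|^{1/2}$. Moreover
$$x-t\Phi^\top Wx=-t(N+W^\top L)x,\qquad(H_t-\zeta-z)Wx=Lx+\Phi(x-t\Phi^\top Wx).$$
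The section $Wx$ vanishes on $\{V<-\varepsilon_0\}$. So 2.2.(2) gives $\|Wx\|\le e^{Ct}|\Theta x|^{1/2}$. The first identity then gives $1\le e^{Ct}|\Theta x|^{1/2}$. In particular $U=U(N,\hat L)$ is defined.

*Step 4. The variation formula.* For a real direction $\partial$ in the $(t,z)$-plane put
$$\mathcal J(\partial)=e^\top(\partial N)e-2\langle(\partial L)e,y\rangle .$$
Differentiate the definitions of $N$ and $L$, and use (1). The terms with $\partial W$ cancel, and we get
$$\mathcal J(\partial)=\langle(\partial B)y,y\rangle-\langle(\partial B)u,u\rangle+2\langle(\partial\Phi)e,u\rangle+t^{-2}|e|^2\,\partial t .$$
The last two terms add up to $\langle\partial(t\Phi\Phi^\top)u,u\rangle$. By 2.1.(1) it follows that, for every real $v$,
$$\mathcal J(\partial_t+v\partial_z)=\langle(\partial_tB-v)y,y\rangle-(z'-v),\qquad\mathcal J(\partial_z)=1-\|y\|^2 .\tag3$$
On the other hand, the last identity in (1) gives
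$$\xi^\top(\partial U)\xi=2i\big(2(\operatorname{Re}\xi)^\top(\partial\hat L)e-e^\top(\partial N)e\big).$$
Taking into account the factor $t^{-1/2}$ in $\hat L$, we obtain
$$|\mathcal J(\partial)|\le\big(\|\partial U\|+|\partial t|/t\big)\|\xi\|^2 .\tag4$$

*Step 5. The slow interval.* Divide $N$ and $\hat L$ by $p^m$ with remainder. By Cauchy's formula, the remainders and quotients are bounded by $e^{C\operatorname{Re}t}$ for large $|t|$ and $|z|\le R/2$, with $C$ independent of $m$ and $\varepsilon$. Apply 3.4 to the remainders and to $\mathcal T$, with a large $K$. We get an interval $I$ of length $1/(C\varepsilon)$, together with $\ell$, $v$ and $\tilde U$.

Suppose that $t\in I$ and $z'(t)\ge-2$. By 2.7.(2), $|p(t,z(t))|\le Ce^{-ct}$. So $N$ and $\hat L$ differ from their remainders at this point by $O(e^{Ct-c(m-1)t})$, together with first derivatives. By step 3 we can fix $m$ and $K$, independently of $\varepsilon$, so that the first derivatives of $U-\tilde U$ are at most $e^{-t}$ there. At such points,
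$$\|(\partial_t+v\partial_z)U\|\le C\varepsilon,\qquad\|\partial_zU\|\le\partial_z\ell .\tag5$$

*Step 6. The contradiction.* On $I$ we have
$$\frac d{dt}\ell(t,z(t))=(z'-v)\,\partial_z\ell .$$
If $z'<-2$, this is at most $-1$. So let $z'\ge-2$.

Since $|\langle By,y\rangle|\le\|\xi\|^2$, the estimates (2) give
$$\langle(\partial_tB-v)y,y\rangle=2t\langle Vy,y\rangle+O(\|y\|^2)=-(2+o(1))\kappa .$$
By (2)–(5), for small $\varepsilon$ and large $t$,
$$z'-v\le-(2+o(1))\kappa+C\varepsilon^\gamma\kappa\le-\kappa,$$
$$1=\|y\|^2+\mathcal J(\partial_z)\le C\varepsilon^{\gamma-1}\kappa\,\partial_z\ell .$$
So in both cases $\ell(t,z(t))$ decreases at a rate of at least $c\varepsilon^{1-\gamma}$. Over $I$ it drops by at least $c\varepsilon^{-\gamma}$. For small $\varepsilon$ this contradicts $|\ell|\le C$. ∎

**6.2. Corollary.** *Let $V$ be a Morse function. Then for every analytic branch, $(\lambda(t)-t^2\min V)/t$ converges to a level of the absolute minima. The number of analytic branches with a given limit is the multiplicity of that level. In particular, the number of eigenvalues below any given branch stays bounded as $t\to\infty$.*

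*Proof.* The first assertion is 6.1. Apply 2.6 to $V-\min V$, which is its own filling. For large $t$, the eigenvalues belonging to a level of multiplicity $k$ form an isolated group of exactly $k$ eigenvalues. They therefore lie on exactly $k$ analytic branches. Only finitely many levels lie below a given one. ∎

**6.3. Corollary.** *Let $f$ be a Morse function on a closed connected Riemannian manifold. Suppose that the critical points of $|df|^2$ at which $df\ne0$ are nondegenerate. Then in every degree, $\lambda(t)/t$ has a finite limit for each eigenvalue branch of the Witten Laplacian of $f$.*

*Proof.* The Witten Laplacian has the form $\Delta+tA+t^2|df|^2$. The zeros of $|df|^2$ are nondegenerate minima, so 6.1 applies. ∎

In the notation of [4], this says that the set $\mathcal A^q(\infty)$ is empty. By Thom's transversality theorem, the hypothesis holds for an open and dense set of functions $f$, for each metric.

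**6.4. Remark.** Theorem 6.1 needs nondegeneracy only on one level set. So for an arbitrary smooth function $V$, a branch can have a limit above $\min V$ only at the value of a degenerate critical point. Whether this ever happens remains open. The matrix valued potentials also admitted in [8] are not treated here.
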